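# Discrete series of graded Hecke algebras for all finite Coxeter groups, and the Springer correspondence for $H_4$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $R$ be a reduced root system, not necessarily crystallographic, spanning a Euclidean space $V$, with $(\alpha,\alpha)=2$. Let $W$ be its reflection group, $\Delta$ a base and $\varpi_\alpha$ the fundamental weights. Let $k:R\to\mathbb R$ be $W$-invariant. The graded Hecke algebra is $\mathbb H=\mathbb C[W]\otimes S(V_{\mathbb C})$, with
$$s_\alpha v-s_\alpha(v)s_\alpha=k_\alpha(v,\alpha)\qquad(\alpha\in\Delta,\ v\in V).$$
An irreducible module is *tempered* if its weights satisfy $\mathrm{Re}(\lambda,\varpi_\alpha)\le0$ for all $\alpha\in\Delta$. It is a *discrete series* if these inequalities are strict. If $M$ has central character $W\lambda$, put $N(M)=|\mathrm{Re}\,\lambda|^2$. Write $\langle M,M'\rangle=\dim\mathrm{Hom}_W(M,M')$.

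For $P\subset\Delta$, let $V_P=\mathbb RP$ and $V^P=V_P^\perp$, and let $\mathbb H_P$ be the algebra attached to $R_P\subset V_P$. For an $\mathbb H_P$-module $U$ and $\nu\in V^P_{\mathbb C}$, let $I(P,U,\nu)$ be the $\mathbb H$-module induced from $U\otimes\mathbb C_\nu$.

### Previous results

For crystallographic $R$, discrete series were classified in [KL] and [OS], and parametrized through Dirac induction in [COT] and [CO]. In that case the tempered modules with real central character give a basis of the representation ring $R(W)$ [So]. These works obtain existence from geometry or from harmonic analysis on an affine Hecke algebra. Neither is available for other Coxeter groups. Types $I_2(m)$ and $H_3$ were treated directly in [KR] and [Kr].

Chan and Huang [CH] proved, with computer assistance, that type $H_4$ has exactly 20 discrete series, whose central characters are the 17 Heckman–Opdam points [HO]. Three of these modules are only shown to exist. They leave three statements as expectations:

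- the other tempered modules are induced from discrete series;
- the tempered modules with real central character correspond bijectively to $\mathrm{Irr}\,W$;
- the $W$-structure of the discrete series is given by a conjectural table.

### New results

We classify discrete series for every $W$ and every real $k$ by one explicit criterion, with a case-free proof. We then prove all three statements above.

Let $\mathcal S=\mathrm{Cl}(V)\rtimes W$, where the complex Clifford algebra has generators $\gamma(v)$ with $\gamma(v)^2=(v,v)$. This algebra is finite-dimensional, semisimple and independent of $k$. Put
$$\Phi=\tfrac12\sum_{\alpha\in R^+}k_\alpha\gamma(\alpha)s_\alpha,\qquad \Phi^P=\tfrac12\sum_{\alpha\in R^+\setminus R_P}k_\alpha\gamma(\alpha)s_\alpha .$$
The element $-\Phi^2$ is central (§4). Let $c(E)$ be its value on a simple $\mathcal S$-module $E$. Call $E$ **regular** if $\Phi^P$ is invertible on $E$ for every maximal proper subset $P\subset\Delta$.

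**Theorem A.** *Let $W$ be any finite Coxeter group and $k$ any real parameter.*

1. *Every tempered module is unitary.*
2. *For each discrete series $X$ there is a unique simple $\mathcal S$-module $E_X$ with $c(E_X)=N(X)$ and $\langle X,E_X\rangle\neq0$. The map $X\mapsto E_X$ is a bijection from the discrete series onto the regular simple $\mathcal S$-modules.*
3. *We have $\langle X,E_X\rangle=1$. The $W$-type $\sigma_X$ common to $X$ and $E_X$ occurs in no other tempered module $Y$ with $N(Y)\ge N(X)$.*

A *triple* $(P,\delta,\nu)$ consists of $P\subset\Delta$, a discrete series $\delta$ of $\mathbb H_P$, and $\nu\in V^P_{\mathbb C}$. Two triples are *conjugate* if an element of $W$ carries one to the other.

**Theorem B.** *Let $W$ be of type $H_4$ and $k=1$.*

1. *The $W$-characters of the 20 discrete series are those in Table 2.*
2. *For every triple with $\nu$ imaginary, $I(P,\delta,\nu)$ is irreducible. These are all the tempered modules. Two of them are isomorphic exactly when the triples are conjugate. Exactly 34 have real central character.*
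3. *(Springer correspondence.) There is a bijection $Z\mapsto\sigma_Z$ from these 34 modules onto $\mathrm{Irr}\,W$ such that $\langle Z,\sigma_Z\rangle=1$, and $\langle Z',\sigma_Z\rangle=0$ whenever $Z'\ne Z$ and $N(Z')\ge N(Z)$. In particular, they give a $\mathbb Z$-basis of $R(W)$.*
4. *Every irreducible module is the Langlands quotient of some $I(P,\delta,\nu)$ with $\mathrm{Re}\,\nu$ dominant, for a triple unique up to conjugacy. It is the only composition factor containing $\sigma_{I(P,\delta,0)}$.*

Any real $k\ne0$ reduces to $k=1$ by scaling and twisting by the sign character. The proofs do not use the computations of [CH]. We do not reprove the identification of the central characters with the Heckman–Opdam points.

## 2. Facts used

The following hold for all $R$. Let $(e_i)$ be an orthonormal basis of $V$, and put
$$\Omega=\sum e_i^2,\qquad T_v=\tfrac12\sum_{\alpha>0}k_\alpha(v,\alpha)s_\alpha,\qquad \tilde v=v-T_v .$$
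Then $w\tilde vw^{-1}=\widetilde{wv}$ [BCT].

**(F1)** [Lu, BM, KR] The algebra $\mathbb H$ is finite and free over its centre $S(V_{\mathbb C})^W$. The weights of $I(P,U,\nu)$ are the $w(\mu+\nu)$ with $\mu$ a weight of $U$ and $wP\subset R^+$. If $\lambda$ is a weight of a module, $\alpha\in\Delta$ and $(\lambda,\alpha)\ne\pm k_\alpha$, then $s_\alpha\lambda$ is also a weight.

**(F2)** [Ev, KR] Each irreducible module is the unique irreducible quotient of a unique $I(P,U,\nu)$ with $U$ tempered and $\mathrm{Re}(\nu,\alpha)>0$ for $\alpha\in\Delta\setminus P$. All remaining composition factors have parameters $\nu'$ with $|\mathrm{Re}\,\nu'|<|\mathrm{Re}\,\nu|$.

**(F3)** (See [CH, §2].) Each tempered module is a subquotient of some $I(P,\delta,\nu)$ with $\delta$ a discrete series and $\nu$ imaginary. Conversely, by (F1), the composition factors of $I(P,U,\nu)$ are tempered if $U$ is tempered and $\nu$ is imaginary.

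**(F4)** [C2] The groups $\mathrm{Ext}^*_{\mathbb H}(Y,X)$ are computed by the complex $\mathrm{Hom}_W(Y,X\otimes\wedge^*V)$ with differential $d\phi=\sum e_i\wedge(\tilde e_i\phi-\phi\tilde e_i)$. If $Y$ is tempered and $X$ is a discrete series, they vanish in positive degrees.

Write $M(w)$ for the character of $M$. By (F4), the elliptic pairing
$$\langle M,M'\rangle^{\rm ell}_W=|W|^{-1}\sum_w\det(1-w)M(w)M'(w)$$
is the Euler characteristic of $\mathrm{Ext}^*(M,M')$, and the discrete series are orthonormal for it.

## 3. Unitarity

A module is *unitary* if it has a $W$-invariant Hermitian inner product for which every $\tilde v$, $v\in V$, is skew-adjoint. Unitary modules are semisimple.

**Lemma 1.** *Discrete series have real central character.*

*Proof.* Suppose a weight $\lambda$ has $\mu=\mathrm{Im}\,\lambda\neq0$. By (F1) there are weights $w\lambda$ and $w'\lambda$ with $w\mu$ dominant and $w'\mu$ antidominant. Then $(\mathrm{Re}\,\lambda,\mu)$ is both negative and positive. ∎

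The integral in the next proof is modelled on [HO] and [COT]. Part (b) goes back to Barbasch and Moy.

**Proposition 2.** *(a) Discrete series are unitary. (b) If $U$ is unitary and $\nu$ is imaginary, then $I(P,U,\nu)$ is unitary.*

*Proof.* (a) Choose a $W$-invariant inner product $h_0$ on $X$. Let $C$ be the dominant chamber and put
$$B(m,m')=\int_Ch_0(e^xm,e^xm')\,dx .$$
Let $B_\alpha$ be the same integral over the wall $C\cap\alpha^\perp$. These integrals converge because $e^x$ decays exponentially on $C$. The form $B_\alpha$ is $s_\alpha$-invariant, since $s_\alpha$ commutes with $\alpha^\perp$. The divergence theorem gives
$$B(vm,m')+B(m,vm')=-2^{-1/2}\sum_{\alpha\in\Delta}(v,\alpha)B_\alpha(m,m').$$
Put $h(m,m')=\sum_wB(wm,wm')$. Since $w\tilde v=\widetilde{wv}\,w$, the quantity $h(\tilde vm,m')+h(m,\tilde vm')$ is a linear combination of the sums
$$\sum_w(wv,\alpha)B_\alpha(wm,wm'),\qquad \sum_w(wv,\beta)\big[B(s_\beta wm,wm')+B(wm,s_\beta wm')\big].$$
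These change sign under $w\mapsto s_\alpha w$ and $w\mapsto s_\beta w$ respectively, so they vanish.

(b) Give $\mathbb C[W]\otimes_{W_P}U$ the induced inner product $h$. By equivariance it suffices to show that $h(\tilde vm,wm')+h(m,\tilde vwm')=0$ for $m,m'\in U$. For $w\in W_P$ this is the unitarity of $U\otimes\mathbb C_\nu$.

For $w\notin W_P$, take a dominant $\varpi$ with stabilizer $W_P$. The two terms are the sums of $-\frac12k_\beta(v,\beta)h(s_\beta m,wm')$ over the roots with $(\beta,\varpi)>0$ and with $(\beta,w\varpi)>0$ respectively. Only roots with $s_\beta\varpi=w\varpi$ contribute, and for these $(\beta,w\varpi)=-(\beta,\varpi)$. So the sums cancel under $\beta\mapsto-\beta$. ∎

With (F3), this proves Theorem A(1).

## 4. The classification of discrete series

Each $\gamma(\alpha)s_\alpha$ anticommutes with every $\gamma(v)$, and $\Phi^P$ commutes with $W_P$. Hence $\Phi^P$ anticommutes with $\Phi_P=\Phi-\Phi^P$, and
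$$\Phi^2=\Phi_P^2+(\Phi^P)^2.\tag{1}$$
For $P=\{\alpha\}$ we have $\Phi_P^2=-k_\alpha^2/2$, so $\Phi^2$ commutes with $s_\alpha$. Thus $\Phi^2$ is central.

For an $\mathcal S$-module $E$ and any $\mathbb H$-module $M$, let $C(E,M)=(M\otimes E)_W$ be the space of coinvariants. Its dimension is $\langle M,E\rangle$, since $W$-modules are self-dual. The Dirac operator $D=\sum\tilde e_i\otimes\gamma(e_i)$ of [BCT] acts on it. Put $D_0=\sum e_i\otimes\gamma(e_i)$. In the coinvariants, $[s_\alpha m\otimes\gamma(\alpha)\xi]=-[m\otimes\gamma(\alpha)s_\alpha\xi]$. Therefore
$$D[x]=[(D_0+\Phi)x],\qquad D^2=\Omega+\Phi^2.\tag{2}$$
When $D^2=0$, put $H(E,M)=\ker D/\mathrm{im}\,D$.

Give $E$ a $W$-invariant inner product for which all $\gamma(v)$ are self-adjoint. If $M$ is unitary, then $D$ is skew-adjoint. This gives the Dirac inequality of [BCT]:

**Lemma 3.** *If $Y$ is tempered with real central character, $E$ is simple and $\langle Y,E\rangle\ne0$, then $N(Y)\le c(E)$. If equality holds, then $D=0$ on $C(E,Y)$.*

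The next lemma should be compared with [C3], which treats geometric parameters.

**Lemma 4.** *Suppose $\Omega$ acts by $c(E)$ on $I=I(P,U,\nu)$. If $\nu\ne0$, or if $\Phi^P$ is invertible on $E$, then $H(E,I)=0$.*

*Proof.* We have $C(E,I)=(U\otimes E)_{W_P}$, with $D$ induced by $D_0+\Phi$. The operators $\Phi^P$ and $\gamma(v)$, $v\in V^P$, commute with $W_P$ and so act on this space. They satisfy
$$D\gamma(v)+\gamma(v)D=2(\nu,v),\qquad D\Phi^P+\Phi^PD=2(\Phi^P)^2.$$
In either case an invertible operator is null-homotopic. ∎

**Proposition 5.** *For every simple $E$ there is a tempered module $Y$ with real central character such that $N(Y)=c(E)$ and $\langle Y,E\rangle\ne0$. If $E$ is regular, then $Y$ is a discrete series.*

*Proof.* We may assume $V\ne0$. Put $B=\mathbb H/(\Omega-c(E))$. We first show that $H(E,L)\neq0$ for some simple $B$-module $L$. Suppose not.

Let $F=E\oplus E'$, where $E'$ is the twist of $E$ by $\gamma(v)\mapsto-\gamma(v)$. Swapping the summands defines a $\mathbb Z/2$-grading on $F$ for which $W$ is even and the $\gamma(v)$ are odd. By long exact sequences, $H(F,M)=0$ for every finite-dimensional $B$-module $M$.

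*Step 1: a contracting homotopy.* Let $M$ be a finitely generated $B$-module and $Q=C(F,M)$. For every maximal ideal $\mathfrak m$ of the centre of $\mathbb H$ and every $r$, the complex $Q/\mathfrak m^rQ$ is acyclic. Hence $\ker D\subset DQ+\mathfrak m^rQ$. Krull's intersection theorem, applied to $Q/DQ$, gives $H(F,M)=0$.

The right $\mathbb H$-module $\mathcal P=C(F,\mathbb H)$ is finitely generated and projective. Put $\bar{\mathcal P}=\mathcal P\otimes_{\mathbb H}B$. We have shown that $\cdots\xrightarrow{D}\bar{\mathcal P}\xrightarrow{D}\bar{\mathcal P}$ is a projective resolution of $\bar{\mathcal P}/D\bar{\mathcal P}\cong D\bar{\mathcal P}$, and that it stays exact after tensoring with any finitely generated module. So $D\bar{\mathcal P}$ is flat, hence projective, and $\bar{\mathcal P}$ is contractible.

Lift an odd contracting homotopy to $\mathcal P$. With supercommutators, this gives $[D,h_1]=1+D^2g$ in $\mathrm{End}_{\mathbb H}\mathcal P$, with $g$ even. Since $D^2=\Omega-c(E)$ is a central non-zero-divisor, applying $[D,\cdot]$ gives $[D,g]=0$. Thus $h=h_1-\frac12Dg$ satisfies $[D,h]=1$.

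*Step 2: no such $h$ exists.* This is the Koszul argument of [HP] and [BCT]. Filter $\mathrm{End}_{\mathbb H}\mathcal P$ by polynomial degree. The associated graded algebra is $(S(V_{\mathbb C})\otimes\mathrm{End}\,F)^W$, and $D$ has symbol $D_0$. Write $\mathrm{End}\,F=\mathrm{Cl}(V)\otimes\mathcal A$, where $\mathcal A$ is the supercommutant of $\mathrm{Cl}(V)$. Then $[D_0,\cdot]$ is twice the Koszul differential on $S(V_{\mathbb C})\otimes\wedge V\otimes\mathcal A$. Its homology is $\mathcal A$, in degree zero.

Take an odd $h$ of minimal degree with $[D,h]=1$. Its symbol is a cycle. If the degree is positive, subtracting a suitable $[D,a]$ lowers it. If the degree is zero, then $h\in\mathcal A^W$ and $[D,h]=0$. Both are contradictions.

*Step 3: temperedness.* So some simple $L$ has $H(E,L)\neq0$. Among such modules with a given central character, choose $Y$ with $|\mathrm{Re}\,\nu|$ minimal in (F2). If $Y$ were not tempered, its standard module would be acyclic by Lemma 4. The other composition factors would be acyclic by minimality, and then so would $Y$.

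Hence $Y$ is tempered, and is a direct summand of some $I(P,\delta,\nu)$ with $\nu$ imaginary. Lemma 4 forces $\nu=0$, so the central character is real. If $P\ne\Delta$, this module is induced from a maximal parabolic subalgebra, and Lemma 4 shows that $E$ is not regular. ∎

**Proposition 6.** *Let $X$ be a discrete series and $Y$ a tempered module with real central character, with $N(X)=N(Y)=c$. Then*
$$\sum_{E:\ c(E)=c}\langle X,E\rangle\langle Y,E\rangle$$
*equals $1$ if $X\cong Y$, and $0$ otherwise.*

*Proof.* Consider the $\mathbb Z/2$-graded right $\mathcal S$-module
$$K(M)=C(\mathcal S,M)=M\otimes\mathrm{Cl}(V)=\bigoplus_EC(E,M)\otimes E^*.$$
On $\mathcal F=\mathrm{Hom}_{\mathcal S}(K(Y),K(X))$ put $\partial f=Df-(-1)^{|f|}fD$. On both modules $D^2$ is the central element $c+\Phi^2$. Hence $\partial^2=0$ and $\partial(Df)+D\partial f=2D^2f$. So the part of $\mathcal F$ with $c(E)\ne c$ is acyclic. On the remaining part $\partial=0$, by Lemma 3. The sum in the statement is therefore $\dim H(\mathcal F,\partial)$.

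Now $\mathcal F=\mathrm{Hom}_W(Y,X\otimes\wedge V)$. On $\mathrm{Cl}(V)\cong\wedge V$, left multiplication by $\gamma(e_i)$ is $(e_i\wedge)+\iota_i$, and signed right multiplication is $(e_i\wedge)-\iota_i$, where $\iota_i$ is contraction. Thus $\partial=d+d'$, where $d$ is the differential in (F4) and $d'$ has degree $-1$.

For $t\neq0$, the operator $d+t^2d'$ is conjugate to $t\partial$. Letting $t\to0$ gives $\operatorname{rank}d\le\operatorname{rank}\partial$. So $\dim H(\mathcal F,\partial)$ is at most $\dim\mathrm{Ext}^*(Y,X)$ and has the same parity. Now apply (F4). ∎

**Proof of Theorem A(2) and (3).** Proposition 6 shows that $E_X$ exists, is unique, determines $X$, and satisfies $\langle X,E_X\rangle=1$. By Proposition 5, every regular $E$ is some $E_X$.

We use the following observation. A discrete series is never a quotient of $I(P,U,0)$ with $P\ne\Delta$, because it would then have a weight in $\mathbb CP$.

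Suppose $\Phi^P$ has a nonzero kernel on $E_X$, with $P\neq\Delta$. The kernel contains a simple module $F$ for $\mathrm{Cl}(V_P)\rtimes W_P$, and $c(F)=c(E_X)$ by (1). Proposition 5 for $\mathbb H_P$ gives a tempered module $U$ with real central character, with $N(U)=N(X)$, that shares a $W_P$-type with $F$. Then some irreducible summand $Y$ of $I(P,U,0)$ has $\langle Y,E_X\rangle\ne0$. Proposition 6 gives $Y\cong X$, contrary to the observation. So $E_X$ is regular.

Finally, let $Y$ be a tempered module containing $\sigma_X$, with $N(Y)\ge N(X)$. It is a summand of some $I(P,\delta,\nu)$ with $\nu$ imaginary. Then $I(P,\delta,0)$ has an irreducible summand $Y_0$ containing $\sigma_X$, and $N(Y_0)=N(Y)$. Lemma 3 and Proposition 6 give $Y_0\cong X$. Hence $P=\Delta$ and $Y\cong X$. ∎

**Corollary 7.** *(a) If $c(E)\ne N(\delta)$ for all discrete series $\delta$ of all proper $\mathbb H_P$, then $E$ is regular.*

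*(b) Suppose $-1\in W$, and let $E^\pm$ be its eigenspaces on $E$. For a discrete series $X$, the number $\langle X,E^+-E^-\rangle$ is $\pm1$ if $E=E_X$, and $0$ otherwise.*

*Proof.* In (a), the module $Y$ of Proposition 5 must be a discrete series, by (F3). In (b), $D$ exchanges the spaces $(X\otimes E^\pm)_W$, and it is invertible unless $c(E)=N(X)$. ∎

## 5. Restriction to parabolic subalgebras

For a discrete series $\delta$ of $\mathbb H_P$ and $M\in R(W)$, put $n_\delta(M)=\langle\delta,M\rangle^{\rm ell}_{W_P}\in\mathbb Z$.

**Lemma 8.** *Let $X$ be a discrete series of $\mathbb H$.*

*(a) If $M$ has a central character and $n_\delta(M)\ne0$, then $N(M)\ge N(\delta)$.*

*(b) If $\delta'$ is a discrete series of $\mathbb H_{P'}$ and $|P'|\le|P|$, then $n_\delta(I(P',\delta',0))$ is the number of $w\in W$ with $wP'=P$ and $w\delta'\cong\delta$.*

*(c) If $P$ is maximal and $n_\delta(X)\neq0$, then $X$ is a quotient of some $I(P',\delta',\nu)$ with $P'$ maximal, $\delta'$ a discrete series, and $N(\delta)\le N(\delta')<N(X)$.*

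*(d) Suppose that $-1\in W$, that $P$ is maximal, and that the discrete series of $\mathbb H_P$ span the class functions on the elliptic elements of $W_P$. Let $u$ be the dominant unit vector in $V^P$. For $w$ elliptic in $W_P$,*
$$X(wT_u)=-\sum_{\delta:\ N(\delta)<N(X)}n_\delta(X)\sqrt{N(X)-N(\delta)}\;\delta(w).\tag{3}$$

*Proof.* (a) By (F4), $M|_{\mathbb H_P}$ has a composition factor with the central character of $\delta$.

(b) An elliptic element of $W_P$ lies in $xW_{P'}x^{-1}$ only if this group equals $W_P$. Apply the induced character formula and orthonormality.

(c) This refines the minimal induction of [CH]. Put $u_\alpha=\varpi_\alpha/|\varpi_\alpha|$. Choose $\alpha\in\Delta$ and a weight $\lambda$ of $X$ minimizing $t=-(\lambda,u_\alpha)>0$. By the proof of (a), $t^2\le N(X)-N(\delta)$. Put $P'=\Delta\setminus\{\alpha\}$, and take a simple submodule $\delta'\otimes\mathbb C_{-tu_\alpha}$ of the restriction of $X$.

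For a weight $\mu$ of $\delta'$ and $\beta\in P'$, minimality gives $(\mu,u_\beta)\le-t+t(u_\alpha,u_\beta)<0$. So $\delta'$ is a discrete series, with $N(\delta')=N(X)-t^2$. Apply Frobenius reciprocity.

(d) Conjugation by $-1$ negates $w\tilde u$, so $X(wT_u)=\mathrm{tr}(wu\,|\,X)$. Let $X_t$ be the generalized $(-t)$-eigenspace of $u$. Only $t>0$ occurs, and the trace equals $-\sum_t tX_t(w)$. Expand $X_t(w)=\sum_\delta n_\delta(X_t)\delta(w)$. As in (a), $n_\delta(X_t)=0$ unless $t^2=N(X)-N(\delta)$. ∎

**Sign test.** In the setting of (d), fix the number $N(X)$ and regard (3) as a linear condition on $W$-characters. Let $Y=I(P,\delta,0)$, where $N(\delta)<N(X)$, $\delta(w)\ne0$, and $\delta$ is the only discrete series of $\mathbb H_P$ with its value of $N$. Then $Y$ violates (3). The right side is nonzero by (b). The left side is zero, because $ws_\alpha$ is elliptic in $W$ when $(\alpha,u)\ne0$. Consequently, *if a character $\Theta$ satisfies (3), then $X|_W\neq Y-\Theta$.*

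## 6. Types $H_3$ and $H_4$

From now on $k=1$, $\tau=(1+\sqrt5)/2$, and angles are in degrees.

Let $\Gamma$ be the binary icosahedral group of unit quaternions. The class of $g\in\Gamma$ is determined by its angle $\theta$, where $\mathrm{Re}\,g=\cos\theta$. The angles $0,36,60,72,90$ have $1,12,20,12,30$ elements, and the rest follow from $g\mapsto-g$.

The irreducible characters of $\Gamma$ are $\rho_p(\theta)=\sin p\theta/\sin\theta$ for $1\le p\le6$, the Galois conjugates $\rho_{2'},\rho_{3'}$ of $\rho_2,\rho_3$, and $\rho_{4'}=\rho_2\rho_{2'}$. We often write $p$ for $\rho_p$. Multiplication by $\rho_2$ is given by the adjacency matrix $A$ of the McKay graph
$$1-2-3-4-5-6-4'-2',\qquad 6-3'.$$
Put $\mathcal I=\{1,3,5,4',3'\}$ and $\mathcal J=\{2,4,6,2'\}$. The characters in $\mathcal I$ are those of $\mathfrak A_5=\Gamma/\pm1$.

**Type $H_3$.** Here $W=\mathfrak A_5\times\{\pm1\}$ acts on the imaginary quaternions. Its irreducible characters are $i_\pm$ for $i\in\mathcal I$, where the sign records the action of $-1$.

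**Type $H_4$.** Here $R=\sqrt2\,\Gamma$. The rotations in $W$ are the maps $w_{a,b}:x\mapsto ax\bar b$ with $a,b\in\Gamma$. If $a$ and $b$ both have angle $\theta$, this is a plane rotation through $2\theta$; otherwise it is elliptic. Every other element of $W$ is conjugate to some $w_g:x\mapsto-g\bar x$, which has eigenvalues $1,-1,e^{\pm i\theta}$.

The 34 irreducible characters are the $p^\pm$ and the $[pq]=[qp]$, where $p\neq q$ lie both in $\mathcal I$ or both in $\mathcal J$. Their values are
$$p^\pm(w_{a,b})=\rho_p(a)\rho_p(b),\qquad p^\pm(w_g)=\pm\rho_p(g),$$
$$[pq]\,(w_{a,b})=\rho_p(a)\rho_q(b)+\rho_q(a)\rho_p(b),\qquad [pq]\,(w_g)=0 .$$
The sign character is $1^-$.

### 6.1. Simple $\mathcal S$-modules

If $\tilde w\in\mathrm{Spin}(V)$ lifts a rotation $w\in W$, then $z(\tilde w)=\tilde w^{-1}w$ commutes with $\mathrm{Cl}(V)$. The map $z$ is a homomorphism, defined on $\Gamma$ for $H_3$ and on $\Gamma\times\Gamma$ for $H_4$, with $z(-1)=-1$.

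For $H_3$, the algebra $\mathrm{Cl}(V)\rtimes\{\pm1\}$ is a matrix algebra. So the simple modules are $E_j$, $j\in\mathcal J$, with $E_j^\pm=(2\otimes j)_\pm$.

For $H_4$, the algebra $\mathrm{Cl}(V)$ is a matrix algebra, and reflections exchange the two copies of $\Gamma$. So there are 20 simple modules $E_{ij}$, with $i\in\mathcal I$ and $j\in\mathcal J$. The two halves of $E_{ij}$ are induced from the representations $(2\otimes i)\boxtimes j$ and $i\boxtimes(2\otimes j)$ of the rotation subgroup.

We have $-\Phi^2=\frac12\sum_{\alpha,\beta>0}z(\gamma(\alpha)\gamma(\beta)/2)$. Let $f$ be $\rho_j$, respectively $\rho_i\rho_j$, normalized so that $f(0)=1$. Taking traces gives $c=\frac12\sum f(\angle(\alpha,\beta))$.

Since $f(180-\theta)=-f(\theta)$, orthogonal pairs contribute $0$. The pairs of distinct roots in a subsystem $A_2$ contribute $f(60)$, and those in a subsystem $I_2(5)$ contribute $3f(36)+f(72)$. There are 10 and 6 such subsystems in $H_3$, and 200 and 72 in $H_4$. Hence (compare [C1])
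$$c(E_j)=\tfrac{15}2+10f(60)+18f(36)+6f(72),$$
$$c(E_{ij})=30+200f(60)+216f(36)+72f(72).\tag{4}$$

### 6.2. Discrete series of the proper parabolic subalgebras

Types $A_1,A_2,A_3$ have only the Steinberg module, with $N=\frac12,2,5$.

Type $I_2(5)$ has the Steinberg module, with $N=3+\sqrt5$, and a three-dimensional module $\kappa$, with $N=3-\sqrt5$ [KR]. The weights of $\kappa$ are $-\beta/\tau$ for the non-simple positive roots $\beta$. It is a quotient of a module induced from the Steinberg module of $A_1$, and it has odd dimension, so it contains $\mathrm{sgn}$. Applying the $\tilde v$ to a sign vector shows that $\kappa$ is the sum of $\mathrm{sgn}$ and the reflection representation.

For $H_3$ and $j=2,4,6,2'$ we get $c(E_j)=\frac{31}2+6\sqrt5,\ 8,\ \frac{11}2,\ \frac{31}2-6\sqrt5$. By Corollary 7(a) there are four discrete series $X_j$ (compare [Kr]).

In each of these types there are as many discrete series as elliptic classes. So Lemma 8(d) applies to every maximal parabolic of $H_3$ and of $H_4$.

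**Lemma 9.** *As $W$-modules, $X_2=1_-$, $X_4=1_-+3_+$, $X_6=3'_+$ and $X_{2'}=1_-+3_++5_-+4'_+$.*

*Proof.* Let $\Theta_j$ be the stated character. Let $x\in R(\mathfrak A_5)$ be the difference of the two eigenspaces of $-1$ on $X_j$. Corollary 7(b) says that $\rho_2x=\pm\rho_j$, and $\Theta_j$ satisfies the same equation.

The kernel of multiplication by $\rho_2$ on $R(\mathfrak A_5)$ is generated by $\rho_1-\rho_3+\rho_5-\rho_{3'}$, which vanishes on elements of orders 3 and 5. Also $X_j|_{\mathfrak A_5}\equiv x\pmod 2$. So $n_\delta(X_j)\equiv n_\delta(\Theta_j)=1\pmod2$, where $\delta$ is the Steinberg module of $I_2(5)$ for $j=2,4,6$, and of $A_2$ for $j=2'$.

By Lemma 8(c), $X_j$ is a $W$-summand of the module $Y$ induced from this $\delta$. We have $Y=1_-+3_++5_-+3'_+$, with $4'_++4'_-$ added when $j=2'$. The equation $\rho_2x=\pm\rho_j$ leaves only $\Theta_j$ and $Y-\Theta_j$. For $j=2,4$ the latter contains $5_-$, which occurs in $E_6$. This contradicts Lemma 3.

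For $j=6,2'$ we use the sign test. Let $w$ be conjugation by $g=\cos\theta+u\sin\theta$. For a unit root $b$, the element $-ws_b$ is conjugation by $-gb$, and $\rho_2(-gb)=2(u,b)\sin\theta$. Hence
$$\Theta_j(wT_u)=\frac1{2\sqrt2\sin\theta}\sum_{(u,b)>0}\rho_j(-gb).$$

- For $j=6$ take $\theta=36$. The angles of $-gb$ are 60 and 72, five times each. Then (3) is the true identity $5/(2\sqrt2\sin36)=\tau\sqrt{5/2+\sqrt5}-\sqrt{5/2-\sqrt5}$.
- For $j=2'$ take $\theta=60$. The angles $36,60,72$ occur $3,6,3$ times. Then (3) is the true identity $(6-3\sqrt5)/\sqrt6=-\sqrt{27/2-6\sqrt5}$. ∎

### 6.3. The fourteen induced characters

Now let $W$ be of type $H_4$. Up to conjugacy there are 14 pairs $(P_l,\delta_l)$ with $P_l\ne\Delta$. Table 1 lists them in strictly increasing order of $N_l=N(\delta_l)$. The module $\delta_l$ is Steinberg unless indicated. Put $Y_l=I(P_l,\delta_l,0)$ and $n_l=n_{\delta_l}$.

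The fifth column gives the multiplicities in $Y_l$ of
$$1^+,\ 2'^+,\ 2^+,\ 3'^+,\ 3^+,\ 4^+,\ 4'^+,\ 5^+,\ 6^+ .$$
They follow from Frobenius reciprocity and the character values above. For example, $\langle Y_6,p^+\rangle=\frac16\big(\rho_p(0)^2-3\rho_p(0)+2\rho_p(60)^2\big)$.

Likewise $\langle Y_l,[pq]\rangle=\langle\psi_l,\rho_p\rho_q\rangle_\Gamma$. Here $\psi_l$ is obtained by restricting $\delta_l$ to the rotation subgroup of $W_{P_l}$, viewed inside $\mathfrak A_5\subset SO(3)$, and inducing to $\mathfrak A_5$.

**Table 1.**

| $l$ | $P_l,\ \delta_l$ | $N_l$ | $\sigma_l$ | types $p^+$ | $\psi_l$ |
|---|---|---|---|---|---|
| 1 | $\emptyset$ | $0$ | $1^+$ | 1,4,4,9,9,16,16,25,36 | |
| 2 | $A_1$ | $1/2$ | $2'^+$ | 0,1,1,3,3,6,6,10,15 | |
| 3 | $I_2(5),\ \kappa$ | $3-\sqrt5$ | $2^+$ | 0,0,1,1,2,3,3,5,8 | |
| 4 | $A_1A_1$ | $1$ | $3'^+$ | 0,0,0,1,1,2,2,4,6 | |
| 5 | $I_2(5)A_1,\ \kappa\otimes\mathrm{St}$ | $7/2-\sqrt5$ | $3^+$ | 0,0,0,0,1,1,1,2,3 | |
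| 6 | $A_2$ | $2$ | $4^+$ | 0,0,0,0,0,1,1,2,3 | |
| 7 | $H_3,\ X_{2'}$ | $31/2-6\sqrt5$ | $4'^+$ | 0,0,0,0,0,0,1,1,2 | |
| 8 | $A_2A_1$ | $5/2$ | $5^+$ | 0,0,0,0,0,0,0,1,1 | |
| 9 | $A_3$ | $5$ | $[22']$ | none | $1+4'$ |
| 10 | $I_2(5)$ | $3+\sqrt5$ | $6^+$ | 0,0,0,0,0,0,0,0,1 | $1+3+5+3'$ |
| 11 | $H_3,\ X_6$ | $11/2$ | $[13']$ | none | $3'$ |
| 12 | $I_2(5)A_1$ | $7/2+\sqrt5$ | $[26]$ | none | $1+5$ |
| 13 | $H_3,\ X_4$ | $8$ | $[46]$ | none | $1+3$ |
| 14 | $H_3,\ X_2$ | $31/2+6\sqrt5$ | $6^-$ | none | $1$ |

We have $\rho_2\rho_{2'}=\rho_{4'}$, $\rho_2\rho_6=\rho_5+\rho_{4'}+\rho_{3'}$ and $\rho_4\rho_6=\rho_3+\rho_{3'}+2\rho_{4'}+2\rho_5$. Also $Y_{14}=\sum_pp^-$. Therefore
$$\langle Y_l,\sigma_l\rangle=1,\qquad\langle Y_{l'},\sigma_l\rangle=0\quad(l'>l).\tag{5}$$
By Lemma 8(b), if $|P_l|=3$ then $n_l(Y_{l'})$ equals $2$ for $l'=l$ and $0$ otherwise.

For $\Theta\in R(W)$ put $m_p=\langle\Theta,p^--p^+\rangle$, so that $\Theta(w_g)=-\sum m_p\rho_p(g)$. The definition of the elliptic pairing gives
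$$\begin{aligned}
n_{14}&=m_1-m_6+m_{2'}+m_{3'},& n_{13}&=m_2-m_5+m_6-m_{3'},\\
n_{12}&=m_1-m_2+m_3-m_4+m_6-m_{4'},& n_9&=m_1-m_3+m_5-m_{3'},\\
n_{11}&=-m_3+m_4-m_5+m_6-m_{4'}+m_{2'},& n_7&=m_4-m_{4'}.
\end{aligned}\tag{6}$$

## 7. The $W$-structure of the discrete series of $H_4$

The values (4) appear in Table 2. None of them is an $N_l$. By Corollary 7(a) and Theorem A, there are exactly 20 discrete series $X_{ij}$.

In Table 2, the digit string lists the multiplicities of
$$1^-,\ 2^-,\ 3^-,\ 4^-,\ 5^-,\ 6^-;\quad 4'^-,\ 2'^-,\ 3'^- .$$
Each listed $[pq]$ occurs once, and no $p^+$ occurs. The number $r$ is the largest index with $N_r<N(X_{ij})$. The last column gives the label in [CH], where $N=4\|\chi\|^2$.

**Table 2.**

| $i,j$ | $N$ | $r$ | types $p^-$ | types $[pq]$ | $\sigma_X$ | dim | [CH] |
|---|---|---|---|---|---|---|---|
| 1, 2 | $166+72\sqrt5$ | 14 | 100000 000 | | $1^-$ | 1 | $\chi_1$ |
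| 3, 2 | $66+24\sqrt5$ | 14 | 110000 000 | | $2^-$ | 5 | $\chi_4$ |
| 4′, 2′ | $46+18\sqrt5$ | 14 | 000000 010 | | $2'^-$ | 4 | $\chi_3$ |
| 3, 4 | $36+12\sqrt5$ | 14 | 111000 000 | | $3^-$ | 14 | $\chi_2$ |
| 3′, 6 | $26+8\sqrt5$ | 14 | 000000 001 | | $3'^-$ | 9 | $\chi_{15}$ |
| 5, 4 | $40$ | 14 | 111100 000 | | $4^-$ | 30 | $\chi_7$ |
| 4′, 6 | $36$ | 14 | 000000 110 | | $4'^-$ | 20 | $\chi_6$ |
| 5, 6 | $30$ | 14 | 111110 000 | | $5^-$ | 55 | $\chi_5$ |
| 1, 4 | $16$ | 13 | 010000 000 | 13 | $[13]$ | 10 | $\chi_{14}$ |
| 3′, 2′ | $66-24\sqrt5$ | 13 | 111111 000 | 4′3′ | $[4'3']$ | 115 | $\chi_8$ |
| 5, 2 | $10$ | 13 | 011000 000 | 13, 24 | $[24]$ | 35 | $\chi_{16}$ |
| 5, 2′ | $10$ | 13 | 111111 100 | 4′3′, 62′ | $[62']$ | 155 | $\chi_{16}'$ |
| 3′, 4 | $36-12\sqrt5$ | 13 | 000001 110 | 53′ | $[53']$ | 86 | $\chi_{10}$ |
| 4′, 4 | $17/2$ | 13 | 111112 101 | 4′3′, 62′, 54′ | $[54']$ | 240 | $\chi_9$ |
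| 3, 6 | $26-8\sqrt5$ | 13 | 011100 000 | 13, 24, 35 | $[35]$ | 81 | $\chi_{13}$ |
| 1, 6 | $6$ | 12 | 001000 000 | 24, 15 | $[15]$ | 35 | $\chi_{17}$ |
| 3, 2′ | $6$ | 12 | 000001 001 | 54′, 42′ | $[42']$ | 101 | $\chi_{17}''$ |
| 3′, 2 | $6$ | 12 | 111122 101 | 4′3′, 62′, 54′, 46, 33′ | $[33']$ | 331 | $\chi_{17}'$ |
| 4′, 2 | $46-18\sqrt5$ | 12 | 000012 111 | 53′, 54′, 46, 42′, 34′ | $[34']$ | 284 | $\chi_{11}$ |
| 1, 2′ | $166-72\sqrt5$ | 9 | 111222 101 | 4′3′, 62′, 54′, 35, 46, 33′, 26, 14′ | $[14']$ | 409 | $\chi_{12}$ |

Up to the naming of the $W$-types, this is the table conjectured in [CH]. In particular, $\chi_{16}$ and $\chi_{17}$ carry anti-spherical discrete series, as expected there.

**Proof of Theorem B(1).** Let $X=X_{ij}$, and let $\Theta$ be the character in its row. Let $M_{pq}$ be the multiplicity of $p\boxtimes q$ in the restriction of $\Theta$ to the rotation subgroup. By §6.1,
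$$\langle\Theta,E^+_{i'j'}-E^-_{i'j'}\rangle=\pm(AM-MA)_{i'j'}.$$
Substitution into the McKay graph and into (6) shows that every row has the following properties.

- (i) For $(i',j')\in\mathcal I\times\mathcal J$, the entry $(AM-MA)_{i'j'}$ is $\pm1$ at $(i,j)$ and $0$ elsewhere.
- (ii) $\Theta$ contains none of $\sigma_1,\dots,\sigma_r$, and does not contain $\sigma_{10}$.
- (iii) $n_r(\Theta)=1$, and $n_l(\Theta)=0$ for $l>r$ with $l\neq10$.

*Step 1: two candidates.* Pairing with the twenty characters $E^+-E^-$ maps $R(W)$ onto $\mathbb Z^{20}$, by Corollary 7(b). The kernel has rank 14. It contains the $Y_l$, because $E^+-E^-$ is supported on elliptic elements. By (5), the $Y_l$ form a $\mathbb Z$-basis of the kernel. So (i) gives
$$X=\pm\Theta+\sum_l x_lY_l,\qquad x_l\in\mathbb Z.$$

For $l>r$ with $l\ne10$, Lemma 8(a) and (iii) give $0=n_l(X)=2x_l$. Also $n_r(X)=\pm1+2x_r\ne0$. By Lemma 8(c), $X$ is a $W$-summand of $Y_r$.

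Hence $X$ contains no $\sigma_l$ with $l<r$. By (5) and (ii), $x_l=0$ for $l<r$. If $r=9$, then $x_{10}=0$ as well, since $Y_9$ does not contain $\sigma_{10}$. Finally, $x_r=\langle X,\sigma_r\rangle\in\{0,1\}$. Thus $X=\Theta$ or $X=Y_r-\Theta$.

*Step 2: the Dirac inequality.* In the second case $X$ contains $\sigma_r$. For $r=14,13,12,9$, this type occurs in $E_{5,6}$, $E_{3,6}$, $E_{4',2}$, $E_{1,2'}$ respectively. Lemma 3 therefore excludes the second case except in these four rows.

*Step 3: the sign test.* In these four rows the sign in (i) is $-1$, which means
$$\Theta(w_{a,b})\big(\rho_2(a)-\rho_2(b)\big)=\rho_j(a)\rho_i(b)-\rho_i(a)\rho_j(b).$$
The element $w_g$ fixes $u=(g-1)/|g-1|$; choose the positive roots so that $u$ is dominant. For $b\in\Gamma$ we have $w_gs_b=w_{g\bar b,b}$ and $\rho_2(g\bar b)-\rho_2(b)=2|g-1|(u,b)$. The substitution $b\mapsto w_g(b)$ shows that the two terms on the right contribute equally to $\Theta(w_gT_u)$. Hence
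$$\Theta(w_gT_u)=-\frac{S}{\sqrt2\,|g-1|},\qquad S=\sum_{b\in\Gamma,\ (u,b)>0}\rho_i(g\bar b)\rho_j(b).$$
For $g$ of angle $180$, $72$ or $90$, the element $w_g$ is elliptic in a parabolic subgroup of type $H_3$, $I_2(5)A_1$ or $A_3$. We check (3) in each row, using (6) and Lemma 9.

- **Row $(5,6)$, with $g=-1$.** Here $S=-30$. Multiplied by $\sqrt2$, equation (3) reads $15=(2\sqrt5-3)+3\cdot7-(2\sqrt5+3)$.

- **Row $(3,6)$, with $g=-1$.** Here $S=12\sqrt5-18$. Multiplied by $\sqrt2$, equation (3) reads $9-6\sqrt5=-2(2\sqrt5-4)-(2\sqrt5-1)$.

- **Row $(4',2)$, with $g$ of angle 72.** The angles of $(g\bar b,b)$ take each of the values
$$(0,72),\ (36,108),\ (72,144),\ (108,180)$$
once, and each of the values
$$(36,60),\ (36,90),\ (60,72),\ (60,90),\ (60,120),$$
$$(72,108),\ (90,120),\ (90,144),\ (108,120),\ (120,144)$$
five times. So $S=11\tau-18$. The character $\Theta$ equals $-1$ on both elliptic classes of $I_2(5)A_1$. Both sides of (3) equal $\sqrt{85/2-19\sqrt5}$.

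- **Row $(1,2')$, with $g$ of angle 90.** The angles $60,72,90,108,120,144,180$ of $b$ occur $2,4,13,8,14,12,1$ times. So $S=8\sqrt5-18$, and both sides of (3) equal $9-4\sqrt5$.

Thus $\Theta$ satisfies (3) in all four rows, and the sign test gives $X=\Theta$. ∎

## 8. The tempered dual and the Springer correspondence

Let $\mathcal Z$ consist of the 14 modules $Y_l$ and the 20 modules $X_{ij}$. Put $\sigma_{Y_l}=\sigma_l$, and let $\sigma_X$ be as in Theorem A. Then (5), property (ii) and Theorem A(3) give the multiplicity statements of Theorem B(3) for $\mathcal Z$. They imply that the 34 types $\sigma_Z$ are distinct, so they exhaust $\mathrm{Irr}\,W$. They also imply that, for every $t$,
$$\mathrm{span}\{\sigma_Z:N(Z)>t\}=\mathrm{span}\{Z|_W:N(Z)>t\}.\tag{7}$$

**Irreducibility.** Let $(P,\delta)$ be conjugate to $(P_l,\delta_l)$, and let $\nu$ be imaginary. The module $I(P,\delta,\nu)$ is semisimple by Proposition 2, and it contains $\sigma_l$ once. Suppose it is reducible. Then it has an irreducible summand $L$ that does not contain $\sigma_l$.

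By (7), $L|_W$ is a linear combination of modules $Z\in\mathcal Z$ with $N(Z)>N_l$. Among those with nonzero coefficient, choose $Z=I(P',\delta',0)$ with $N(Z)$ maximal. Then $n_{\delta'}(Z)\ne0$ by Lemma 8(b). The functional $n_{\delta'}$ vanishes on all other terms, by Lemma 8(a) and the orthogonality of discrete series. So $n_{\delta'}(L)\neq0$, although $N(L)=N_l<N(\delta')$. This contradicts Lemma 8(a).

Hence these modules are irreducible. By (F3), they are all the tempered modules.

**Isomorphic modules have conjugate triples.** Suppose $I(P,\delta,\nu)\cong I(P',\delta',\nu')$, with $\nu,\nu'$ imaginary. Then $N(\delta)=N(\delta')$, so $|P|=|P'|$ by the tables. The case $P=\Delta$ is trivial, so assume $P\neq\Delta$.

By (F1), $\mu'+\nu'=w(\mu+\nu)$ for some weights $\mu,\mu'$ of $\delta,\delta'$ and some $w$ with $wP\subset R^+$. Thus $w\nu=\nu'$ and $w\mu\in V_{P'}$. Since $\mu$ is a strictly negative combination of $P$, this forces $wP\subset R_{P'}^+$, and hence $wP=P'$. The discrete series of $\mathbb H_{P'}$ are separated by $N$, so $w\delta\cong\delta'$.

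**Conjugate triples give isomorphic modules.** Let $wP=P'\subsetneq\Delta$. By (F1), the restriction of $I(P,\delta,\nu)$ has a simple submodule $U\otimes\mathbb C_{w\nu}$, where the $\mathbb H_{P'}$-module $U$ has the central character of $w\delta$. The module $U$ is tempered because $I(P,\delta,\nu)$ is.

The $N_l$ are distinct, so (F3) gives $U\cong w\delta$. Frobenius reciprocity and irreducibility now give $I(P',w\delta,w\nu)\cong I(P,\delta,\nu)$.

The central character is real exactly when $\nu=0$. So $\mathcal Z$ is the set of tempered modules with real central character. This proves Theorem B(2) and (3).

**Proof of Theorem B(4).** Induction is exact and transitive, so the irreducibility statement also holds for every $\mathbb H_Q$, $Q\subset\Delta$. The two arguments on conjugacy apply to $\mathbb H_Q$ unchanged. By (F2), the standard modules are therefore the $I(P,\delta,\nu)$ with $\mathrm{Re}\,\nu$ dominant, and the Langlands quotient determines the triple up to conjugacy.

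The quantity $N(\delta)+|\mathrm{Re}\,\nu|^2$ depends only on the central character. So, by (F2), every other composition factor has a triple with $N(\delta')>N(\delta)$. By Theorem B(3), such a factor does not contain $\sigma_{I(P,\delta,0)}$. ∎
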